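\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\let\paragraph\subsection

\title{Symmetry and Expansion of Finite Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knill showed that the Lax flows $D'=[g(D)^+-g(D)^-,D]$ of a Dirac matrix are solved by
a QR decomposition of $e^{-tg(D)}$. We give both factors in closed form, using one
parametrization of all Dirac matrices in which every flow is linear. We prove a converse
which describes the entire symmetry space, find the dimension of that space and compute the
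cohomology of the isospectral set. We also determine the effect on the Connes metric.
A polynomial flow expands every geometry exactly when the odd part of $g$ is linear and non-zero,
and the rescaled metric always converges to an explicit limit shape.
\end{abstract}

\section{Finite Geometries}

\paragraph{}
Fix a set $G=G_0\cup\dots\cup G_q$ of $n$ points, listed by increasing dimension,
and write $f_k=|G_k|$. The elements of $H_k=l^2(G_k)$ are the {\bf $k$-forms}.
The scalars are $\F=\R$ or $\F=\C$, and $\kappa=\dim_{\R}\F$. Over $\R$, unitary means orthogonal.
Every matrix splits as $A=A^++A^0+A^-$ into the parts which raise, keep and lower the degree.
It is {\bf block upper triangular} if $A^+=0$.

\paragraph{}
Following \cite{Knill2024}, a {\bf Dirac matrix} is a self-adjoint $D=c+c^*+m$, with
$cH_k\subset H_{k+1}$ and $mH_k\subset H_k$, whose square $L=\oplus_k L_k$ is block diagonal.
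The last condition amounts to
$$ c^2=0, \qquad cm+mc=0 \; . $$
The pair $(G,D)$ is a {\bf finite geometry}. With $C=c+c^*$, its {\bf Betti numbers} are
$b_k=\dim(\ker C\cap H_k)$. If $m=0$, we call $D$ {\bf massless} and write $D=d+d^*$.
The exterior derivative of a simplicial complex is the standard example.

\paragraph{}
A continuous real function $g$ defines the {\bf Lax flow}
\begin{equation}\label{lax}
 D'=[B,D], \qquad B=g(D)^+-g(D)^- \; .
\end{equation}
Solutions keep their spectrum. We can therefore replace $g$ by an interpolating polynomial,
so that they are unique. Only the odd function
$$ \gamma(\lambda)=g(\lambda)-g(-\lambda) $$
will matter. The theorem of \cite{Knill2024}, taken up again in \cite{Knill2026}, states that
$D_t=Q_t^*DQ_t$ solves (\ref{lax}) if $e^{-tg(D)}=Q_tR_t$. It adapts the solution of the Toda lattice
by Symes \cite{Symes} and Deift, Li and Tomei \cite{DLT}.

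\paragraph{}
The flows originate in \cite{Knill2013a,Knill2013b}. For massless initial data, Knill found there that $L$ is constant,
that the motion splits into invariant planes, and that $C_t\to 0$. He solved the two point graph
explicitly. His planes are the starting point of this note. He also asserted that all these
flows increase Connes distances, pointing to the decay of $\tr(C_t^2)$, and asked whether the rescaled geometry has a limit.

\paragraph{}
On the Toda side, Mart\'inez Torres and Tomei \cite{MT}, extending \cite{LSMT}, linearize the flow on
symmetric matrices of arbitrary spectrum with one chart for each diagonal matrix.
Banded matrices are treated in \cite{AT}. The topology of isospectral sets was computed for simple spectrum
in the tridiagonal case \cite{Tomei,Fried} and the staircase case \cite{AB}, and recently for
tridiagonal matrices with multiple eigenvalues \cite{Martinez}. Dirac matrices have blocks of arbitrary size,
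arbitrary multiplicities and a constraint on $D^2$, so that these topological results do not cover them.

\paragraph{}
Theorem~\ref{solution} below makes the QR theorem explicit and linearizes all flows globally.
The flows reach only a small part of the symmetry space. Theorems~\ref{converse} and \ref{homology}
describe all of it. Theorem~\ref{expansion} proves the expansion claim for the basic flow and disproves it for every
higher polynomial flow. Theorem~\ref{shape} answers the question about the limit for finite geometries.

\section{The symmetry space}

\paragraph{}
We first extend the invariant planes of \cite{Knill2013b} to all Dirac matrices.
The result is a graded relative of the two subspace theorem \cite{Halmos}.

\begin{lemma}\label{planes}
For every Dirac matrix $D$ there is an orthonormal basis of forms of pure degree in which $D$ is a direct sum of
$1\times 1$ blocks, spanning $\ker C$, and of blocks
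\begin{equation}\label{block}
 \lambda\begin{bmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&-\cos\alpha\end{bmatrix},
 \qquad \lambda>0, \quad 0<\alpha<\pi \; ,
\end{equation}
each acting on a $k$-form $u$ and a $(k+1)$-form $v$.
\end{lemma}

\begin{proof}
As $m$ anti-commutes with $c$ and $c^*$, it commutes with $c^*c$ and preserves the Hodge decomposition
$\im c^*\oplus\im c\oplus\ker C$. Diagonalize $m$ on $\ker C$ in each degree.
In $\im c^*$, take an orthonormal basis of forms $u$ with $mu=\mu u$ and $c^*cu=\sigma^2u$, where $\sigma>0$.
The forms $v=cu/\sigma$ are an orthonormal basis of $\im c$, with $c^*v=\sigma u$ and $mv=-\mu v$.
Write $(\mu,\sigma)=\lambda(\cos\alpha,\sin\alpha)$.
\end{proof}

\paragraph{}
{\bf Definition}: A {\bf scattering pair} $(M,z)$ consists of a self-adjoint block diagonal matrix $M$ and a matrix $z$
which raises the degree by one, maps $\ker(M-\lambda)$ into $\ker(M+\lambda)$ for $\lambda>0$, and
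vanishes on $\ker(M-\lambda)$ for $\lambda\leq 0$. Then $z^2=0$, so that
$$ V(z)=(1+z-z^*)(1+z^*z+zz^*)^{-1/2} $$
is unitary.

\begin{thm}\label{solution}
{\rm a)} The map $(M,z)\mapsto D=V(z)MV(z)^*$ is a bijection from scattering pairs to Dirac matrices.

{\rm b)} In these coordinates, the flow (\ref{lax}) is
$$ M_t=M, \qquad z_t=z\,e^{t\gamma(M)} \; . $$
One has $D_t^2=D^2$, $D_t=Q_t^*DQ_t$ and $e^{-tg(D)}=Q_tR_t$, where
$$ Q_t=V(z)V(z_t)^*, \qquad R_t=V(z_t)e^{-tg(M)}V(z)^* \; . $$
The matrix $R_t$ is block upper triangular with positive definite diagonal blocks.

{\rm c)} If $D=d+d^*$ is massless, then
\begin{equation}\label{closed}
 D_t=(d+d^*)\sech(t\gamma(D))+(d-d^*)\tanh(t\gamma(D)) \; .
\end{equation}
The first summand is $C_t$ and the second is $m_t$.
\end{thm}

\begin{proof}
a) Given a pair, take singular value decompositions of the maps
$z:\ker(M_k-\lambda)\to\ker(M_{k+1}+\lambda)$ for $\lambda>0$. Their domains and targets are mutually orthogonal.
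We get an orthonormal basis of forms which consists of pairs $u,v$ with
$$ Mu=\lambda u, \qquad Mv=-\lambda v, \qquad zu=\tau v, \qquad \tau>0 \; , $$
and of eigenvectors of $M$ killed by $z$ and $z^*$. On the latter, $D=M$. On the plane of $u,v$, the matrix $V(z)$ is the
rotation $V_\tau$ by $\alpha/2$, where $\tau=\tan(\alpha/2)$, and so $D$ is the block (\ref{block}).
Thus $D$ is a Dirac matrix, and by Lemma~\ref{planes} every Dirac matrix occurs.

The pair can be recovered from $D$. With $|D|=\sqrt{L}$, the blocks show that
\begin{equation}\label{inverse}
\begin{gathered}
 M=|D| \text{ on } \im c^*, \qquad M=-|D| \text{ on } \im c, \qquad M=m \text{ on } \ker C, \\
 z=c\,(|D|+m+1-\Pi)^{-1} \; ,
\end{gathered}
\end{equation}
where $\Pi$ projects onto the positive spectral subspace of $M$.

b) As the basis consists of forms, the splitting of $g(D)$ respects the blocks. On a $1\times1$ block, $B=0$.
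On a plane, $g(D)$ is a scalar plus $\gamma(\lambda)D/(2\lambda)$. Therefore
$$ B=\tfrac12\gamma(\lambda)\sin(\alpha)J, \qquad
   J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}, \qquad [J,D]=2\,\partial_\alpha D \; . $$
We solve (\ref{lax}) by keeping the basis and $\lambda$ fixed and solving $\alpha'=\gamma(\lambda)\sin\alpha$.
This equation reads $\tau'=\gamma(\lambda)\tau$, which gives $z_t$. The square of (\ref{block}) is $\lambda^2$, so that $L$ is constant.
The identities for $Q_t^*DQ_t$ and $Q_tR_t$ follow from $D=V(z)MV(z)^*$.
Finally, for $a,b>0$ and $\tilde\tau=\tau b/a$,
\begin{equation}\label{triangular}
 V_{\tilde\tau}\begin{bmatrix}a&0\\0&b\end{bmatrix}V_\tau^*
 =\frac{1}{\sqrt{(1+\tau^2)(1+\tilde\tau^2)}}
 \begin{bmatrix}a+\tau\tilde\tau b& a\tau-b\tilde\tau\\0&b+\tau\tilde\tau a\end{bmatrix} \; .
\end{equation}
With $a=e^{-tg(\lambda)}$ and $b=e^{-tg(-\lambda)}$, this is $R_t$ on the plane.

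c) Here all $1\times 1$ blocks vanish and every plane starts at $\tau=1$. With $\theta=t\gamma(\lambda)$, we get
$\sin\alpha_t=\sech\theta$ and $\cos\alpha_t=-\tanh\theta$. On the plane,
$\sech(t\gamma(D))=\sech\theta$, $\tanh(t\gamma(D))=\tanh(\theta)D/\lambda$ and
$(d-d^*)D=\lambda^2\diag(-1,1)$. This gives (\ref{closed}).
\end{proof}

\paragraph{}\label{entrywise}
We use the splitting by degree, as in \cite{Knill2013b,Knill2026}. The program in \cite{Knill2024}
splits along the main diagonal instead and uses the ordinary QR decomposition. This {\bf entrywise flow} follows from ours.
Let $U_t$ be the unitary factor in the ordinary QR decomposition of $R_t^0$. It is block diagonal, and
$U_t^*R_t$ is upper triangular with positive diagonal. The ordinary unitary factor of $e^{-tg(D)}$ is thus $Q_tU_t$,
and the entrywise solution is $U_t^*D_tU_t$.
\footnote{The motion of $L$ mentioned in \cite{Knill2024} can only come from $U_t$, which depends on the order in which
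the points are listed.}

\paragraph{}
Let $z_\lambda$ be the restriction of $z$ to $\ker(M-\lambda)$. The flows multiply each $z_\lambda$ by an arbitrary
positive number, and a time dependent $g$ can do no more. Every joint orbit is therefore a copy of $\R^s$, where $s$
counts the non-zero $z_\lambda$. The complex flows of \cite{Knill2024} add $i\beta g(D)^0$ to $B$.
This leaves the equation for $\alpha$ unchanged and gives the entry $\langle v,Du\rangle$ a phase $\phi$ with
$\phi'=-\beta\gamma(\lambda)\cos\alpha$. So $\phi+\beta\log\sin\alpha$ is conserved. For fixed $\beta$ the orbits are again
copies of $\R^s$, without the torus factor suggested there.

\paragraph{}
Knill asks whether the flows can connect the Dirac matrix $D$ of a simplicial complex with its translate
$D(T)$ under an automorphism $T$. {\it They cannot, unless $D(T)=D$.}
Massless matrices have $\tau=1$ on all planes, so that an orbit contains at most one of them.
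The entrywise flow does not help. Since $T$ preserves incidence up to orientation, $D(T)=SDS$ for a diagonal
sign matrix $S$. Suppose that $A=e^{g(D)}=QR$ is an ordinary QR decomposition with $Q^*DQ=SDS$.
Then $QS$ commutes with $D$ and so with $A$. The triangular matrix $SR=(QS)^*A$ is then normal, hence diagonal.
Now $A^2=R^*R=R^2$ forces $A=R$ and $Q=1$.

\paragraph{}
The {\bf isospectral set} $\cI$ of $D$ consists of all Dirac matrices with the same eigenvalues $\mu$ and the same
multiplicities $n_\mu$. For massless $D$, let $\cS\subset\cI$ consist of those which also have the Betti numbers of $D$.
Over a field, this means that the complexes are chain homotopy equivalent. The {\bf symmetry space} of \cite{Knill2024} is,
up to the normalization $\det Q=1$, the set of unitary $Q$ with $Q^*DQ\in\cS$.

For $\tilde D\in\cS$, the spaces $\ker\tilde D\subset\ker\tilde C$ both have dimension $\sum_kb_k$, so that
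all $1\times1$ blocks vanish. The {\bf type} of $\tilde D$ is the table $r$, where $r_{\lambda,k}$ counts the
blocks (\ref{block}) with eigenvalue $\lambda$ in the degrees $k,k+1$. The multiplicity of $\lambda^2$ in $\tilde L_k$ is
$r_{\lambda,k}+r_{\lambda,k-1}$. The type is therefore equivalent to the list of spectra of the $\tilde L_k$ and is locally constant on $\cS$.
By assembling blocks, one sees that the types which occur are the tables with
$\sum_kr_{\lambda,k}=n_\lambda$ and $\sum_\lambda r_{\lambda,k}={\rm rank}(d|H_k)$, and that each part $\cS_r$ contains a massless matrix.
Part b) of the next theorem, applied to these finitely many matrices, so produces the whole symmetry space.

\begin{thm}\label{converse}
Let $D$ be massless.

{\rm a)} The set $\cS$ is a smooth manifold of dimension
$$ \frac{\kappa}{2}\sum_{k=0}^q(f_k^2-b_k^2) \; . $$
Each $\cS_r$ is a bundle over a product of flag manifolds, with fiber $\prod_{\lambda,k}GL(r_{\lambda,k},\F)$.

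{\rm b)} Let $r$ be the type of $D$. A unitary $Q$ satisfies $Q^*DQ\in\cS_r$ if and only if
$QR$ commutes with $D$ for some invertible block upper triangular $R$.
\end{thm}

\begin{proof}
a) A scattering pair belongs to $\cS_r$ exactly if $M_k$ has the eigenvalues $\lambda,-\lambda,0$ with multiplicities
$r_{\lambda,k},r_{\lambda,k-1},b_k$ and all maps $z:\ker(M_k-\lambda)\to\ker(M_{k+1}+\lambda)$ with $\lambda>0$ are invertible.
These pairs form the stated bundle, and the map to $\cS_r$ is smooth.
Its inverse (\ref{inverse}) extends smoothly to a neighborhood of each point. Indeed, $|D|$ is a fixed polynomial in $D$ on $\cI$,
and the projections onto $\im c^*$ and $\im c$ are spectral projections of $c^*c$ and $cc^*$, which have constant rank on $\cS$.
The map is thus an embedding. The base has dimension
$$ \frac{\kappa}{2}\sum_k\Big(f_k^2-b_k^2-\sum_\lambda(r_{\lambda,k}^2+r_{\lambda,k-1}^2)\Big) $$
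and the fiber has dimension $\kappa\sum_{\lambda,k}r_{\lambda,k}^2$. Add the two.

b) One direction is the classical Toda argument. If $QR$ commutes with $D$, then $\tilde D=Q^*DQ=RDR^{-1}$.
This matrix raises degrees by at most one, and its square does not raise them. Being self-adjoint, it is a Dirac matrix.
Comparing the parts of highest degree gives $\tilde c=R^0d(R^0)^{-1}$ and $\tilde L=R^0L(R^0)^{-1}$.
The Betti numbers and the type therefore agree with those of $D$.

Conversely, let $\tilde D=Q^*DQ\in\cS_r$. Matching the bases of Lemma~\ref{planes} gives a block diagonal unitary $U$
such that $U^*\tilde DU$ has the same planes as $D$, with the same $\lambda$ and with parameters $\tilde\tau$ in place of $\tau=1$.
Define $R_1$ on each plane by (\ref{triangular}) with $a=1$, $b=\tilde\tau$, and as the identity on $\ker D$.
Then $R=UR_1$ is block upper triangular and $\tilde D=RDR^{-1}$. Hence $DQR=Q\tilde DR=QRD$.
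\end{proof}

\paragraph{}
The compact set $\cI$ also contains the limits of the flows and can be singular. For an arbitrary Dirac matrix $D$,
consider the tables $\nu$ of non-negative integers with $\sum_k\nu_{\mu,k}=n_\mu$ and $\sum_\mu\nu_{\mu,k}=f_k$.
With $[j]!=\prod_{i=1}^j(1+s+\dots+s^{i-1})$, put
$$ e(\nu)=\sum_{\lambda>0}\sum_k\nu_{\lambda,k}\,\nu_{-\lambda,k+1}, \qquad
   P(s)=\sum_\nu s^{e(\nu)}\prod_{k=0}^q\frac{[f_k]!}{\prod_\mu[\nu_{\mu,k}]!} \; . $$
As in \cite{Tomei,Fried,AB,Martinez}, we will get cells from a Lyapunov function.
The use of a fixed point count in the real case goes back to Frankel \cite{Frankel}.

\begin{thm}\label{homology}
Over $\C$, the integral cohomology of $\cI$ is free and has Poincar\'e polynomial $P(s^2)$.
Over $\R$, the cohomology of $\cI$ with coefficients in $\Z/2$ has Poincar\'e polynomial $P(s)$.
\end{thm}

\begin{proof}
The scattering pairs in which $M_k$ has the eigenvalue $\mu$ with multiplicity $\nu_{\mu,k}$ form a
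vector bundle $\mathcal{E}_\nu$ of rank $e(\nu)$ over a product of flag manifolds. By Theorem~\ref{solution},
the union of the $\mathcal{E}_\nu$ maps bijectively onto $\cI$. We have to see how the pieces fit together.

Let $\Phi(D)=\sum_kk\tr(m|H_k)$. Summing over the planes gives
$\Phi(D)-\Phi(M)=\sum\lambda(1-\cos\alpha)\geq0$, and for the Hilbert--Schmidt norm
\begin{equation}\label{lyapunov}
 \|D-M\|_2^2=\sum4\lambda^2(1-\cos\alpha)\leq4\|D\|\,(\Phi(D)-\Phi(M)) \; .
\end{equation}
For $g(\lambda)=\lambda$, we have $D_t\to M$ as $t\to-\infty$. The function $h(D)=\Phi(M)=\inf_t\Phi(D_t)$ is therefore
upper semi-continuous. It depends only on $\nu$, so that the sets $\{h\geq a\}$ form a finite filtration of $\cI$ by closed sets.

Fix $D$ with $h(D)=a$ and $\epsilon>0$, and choose $t$ with $\Phi(D_t)<a+\epsilon$. The same inequality holds for all $\tilde D$ near $D$.
If also $h(\tilde D)=a$, then (\ref{lyapunov}) gives $\|\tilde D_t-\tilde M\|_2^2\leq4\|D\|\epsilon$.
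Since $\tilde D_t$ depends continuously on $\tilde D$, it follows that $M$ is continuous on $\{h=a\}$.
By (\ref{inverse}), so is $z$. Each level set of $h$ is thus homeomorphic to a disjoint union of bundles $\mathcal{E}_\nu$.

Refine the filtration using the Schubert cells of the flag manifolds, over which the bundles are trivial.
We obtain a filtration of $\cI$ by closed sets whose successive differences are spaces $\F^j$.
The number of copies of $\F^j$ is the coefficient of $s^j$ in $P$.
Now use the long exact sequences for cohomology with compact supports. Over $\C$, all cells have even dimension, and the claim follows.
Over $\R$, the coefficients of $P$ are upper bounds for the Betti numbers modulo $2$.

The Smith--Floyd inequality says that for an involution of a compact polyhedron, the total Betti number modulo $2$ of the
fixed set is at most that of the space \cite[Chapter III]{Bredon}. Apply it successively to the $n$ coordinate reflections,
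acting by conjugation on the compact real algebraic set $\cI$. Their common fixed points are the diagonal matrices in $\cI$.
There are $n!/\prod_\mu n_\mu!=P(1)$ of them, so that all the upper bounds are attained.
\end{proof}

\section{Expansion}

\paragraph{}
In this section, $D$ is massless, $n\geq2$, and $G$ is {\bf connected} by the non-zero entries of $D$.
A function $f:G\to\R$ acts as a diagonal matrix, so that $[A,f](x,y)=A(x,y)(f(y)-f(x))$.
Using the operator norm, the {\bf Connes distance} \cite{Connes} at time $t$ is
$$ \rho_t(x,y)=\sup\{|f(x)-f(y)| \; : \; \|[C_t,f]\|\leq1\} \; . $$
By (\ref{closed}), $C_t=D\sech(t\gamma(D))$. All eigenvalues shrink in modulus.
This does not decide the expansion, because the distance depends on commutators.
For part a) below we use the standard Fourier method for commutator estimates, see \cite{AP}.

\begin{thm}\label{expansion}
Let $g$ be a polynomial with $\gamma\neq0$.

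{\rm a)} If $\gamma$ is linear, then $\rho_t(x,y)>\rho_0(x,y)$ in every connected massless geometry,
for all $x\neq y$ and all $t\neq0$.

{\rm b)} If $\gamma$ is not linear, there are a connected massless geometry, a time $t>0$ and points $x,y$ with
$\rho_t(x,y)<\frac56\rho_0(x,y)$. If $g$ is a monomial, the simplicial complex of any long enough even cycle will do.
\end{thm}

\begin{proof}
a) Here $C_t=D\sech(aD)$ with $a>0$. We have $\sech\lambda=\int_\R e^{is\lambda}w(s)\,ds$ for
$w(s)=\frac12\sech(\pi s/2)$. Integration by parts gives
$$ C_t=-\frac{1}{ia}\int_\R e^{iasD}w'(s)\,ds \; . $$
Put $X=[D,f]$. Duhamel's formula
$[e^{ibD},f]=ib\int_0^1e^{i\theta bD}Xe^{i(1-\theta)bD}\,d\theta$ yields
\begin{equation}\label{average}
 [C_t,f]=\int_\R\int_0^1e^{i\theta asD}\,X\,e^{i(1-\theta)asD}\,(-sw'(s))\,d\theta\,ds \; .
\end{equation}
The weight $-sw'(s)$ is positive for $s\neq0$ and has integral $\int w=1$.
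Hence $\|[C_t,f]\|\leq\|X\|$.

Suppose that both norms equal $1$. Choose complex unit vectors with $\langle\eta,[C_t,f]\xi\rangle=1$.
By (\ref{average}) and continuity, $\langle\eta,e^{i\theta_1D}Xe^{i\theta_2D}\xi\rangle=1$ for all $\theta_1,\theta_2\geq0$.
The equality case of Cauchy--Schwarz gives $X\xi=e^{-i\theta_1D}\eta$ and $X^*\eta=e^{i\theta_2D}\xi$.
The left hand sides are constant, so that $D\eta=D\xi=0$. But then
$1=\langle\eta,(Df-fD)\xi\rangle=0$, a contradiction.

As $G$ is connected, the supremum defining $\rho_0(x,y)$ is attained at some $f$ with $\|[D,f]\|=1$.
We have shown that $\|[C_t,f]\|<1$, so that a larger multiple of $f$ is admissible at time $t$.

b) Let $D$ belong to the cycle with $N$ vertices and $N$ edges, where $N$ is even. Its non-zero entries
are signs along a cycle of length $2N$, with product $(-1)^N=1$. Conjugation by a diagonal sign matrix
does not change distances. We can therefore take $D$ to be the adjacency matrix of the cycle $\Z/2N$.

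Since $\gamma$ has degree at least $3$, there is $a>0$ such that
$p=(a/2)\gamma'(a/2)/\gamma(a/2)\geq2.9$. For a monomial take $a=1$.
Choose $t>0$ with $|t\gamma(a/2)|=\log5$ and start the flow at $aD$. Then $C_t=a\varphi(D)$, where
$\varphi(\lambda)=\lambda\sech(t\gamma(a\lambda))$. The common factor $a$ does not affect ratios of distances,
and we drop it. From $\cosh(\log5)=13/5$, $\tanh(\log5)=12/13$ and $\log5>1.6$, we get
$$ |\varphi'(1/2)|=\frac{5}{13}\Big(\frac{12}{13}\,p\log5-1\Big)>\frac54 \; . $$
Define $\sigma(k)=\varphi(2\cos k)=\sum_ja_je^{ijk}$. Evaluating at $\cos k=1/4$ shows that
\begin{equation}\label{velocity}
 \max|\sigma'|>\frac54\cdot\frac{\sqrt{15}}{2}>\frac{12}{5} \; .
\end{equation}
The entries $\varphi(D)(i,j)=\sum_la_{i-j+2Nl}$ converge to $a_{i-j}$ as $N\to\infty$.
Also $a_1>0$, because $\sigma(k)$ has the sign of $\cos k$. For large $N$, every $f$ with $\|[\varphi(D),f]\|\leq1$
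thus satisfies $|f(j+1)-f(j)|\leq K$ with $K=2/a_1$.

Take such an $f$ with $f(N)-f(0)=\rho_t(0,N)$ and call this number $Ns_N$. Then $s_N\leq K$.
Since $\varphi(D)$ is translation invariant, the average $F(j)=N^{-1}\sum_{i=0}^{N-1}f(i+j)$ is admissible too.
Its increments $F(j+1)-F(j)=(f(j+N)-f(j))/N$ differ from $s_N$ by at most $2K|j|/N$.
Pass to a subsequence along which $s_N$ tends to $s=\limsup s_N$. For fixed $i,j$, the entry of
$[\varphi(D),F]$ converges to $s(j-i)a_{i-j}$. This limit is a convolution operator on $l^2(\Z)$ with symbol $is\sigma'$,
and all its finite sections have norm at most $1$. So $s\max|\sigma'|\leq1$, and (\ref{velocity}) gives $s<5/12$.

At time $0$, half the distance to the point $0$ in the cycle $\Z/2N$ is admissible, because its commutator with $D$ has
two entries of modulus $1/2$ in each row and column. Hence $\rho_0(0,N)\geq N/2$, and
$\rho_t(0,N)<\frac56\rho_0(0,N)$ for all large even $N$.
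\end{proof}

\paragraph{}
For large times we can treat every continuous $g$. Let $\gamma_1<\dots<\gamma_l$ be the values of $|\gamma|$ on the non-zero eigenvalues of $D$.
Let $E_j$ be $D$ times the spectral projection onto the eigenvalues with $|\gamma|=\gamma_j$. Then
$$ D=\sum_jE_j, \qquad C_t=\sum_j\sech(t\gamma_j)E_j \; . $$
Let $\Gamma_j$ be the graph on $G$ which joins $x,y$ if $E_i(x,y)\neq0$ for some $i\leq j$. The graph $\Gamma_0$ has no edges and
$\Gamma_l$ is connected. Write $\cF_j$ for the real functions which are constant on the components of $\Gamma_j$, and $W_j$ for the
orthogonal complement of $\cF_j$ in $\cF_{j-1}$. For $x\neq y$, let $j(x,y)$ be the first $j$ for which $x,y$ lie in the same component of $\Gamma_j$.
The {\bf expansion rate} $\gamma_{j(x,y)}$ satisfies the ultrametric inequality.

\begin{thm}\label{shape}
For $x\neq y$ and $j=j(x,y)$, the quotient $\rho_t(x,y)/\cosh(t\gamma_j)$ converges exponentially fast, as $|t|\to\infty$, to the
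positive finite number
$$ \max\Big\{|w_j(x)-w_j(y)| \; : \; w_i\in W_i, \;\; \Big\|\sum_{i=1}^l[E_i,w_i]\Big\|\leq1\Big\} \; . $$
In particular, $\rho_t$ divided by the diameter converges to a pseudo metric. The points of the resulting {\bf limit shape}
are the components of the last disconnected graph $\Gamma_i$.
\end{thm}

\begin{proof}
Up to a constant, every $f$ can be written uniquely as $f=\sum_i\cosh(t\gamma_i)w_i$ with
$w=(w_1,\dots,w_l)\in W=\oplus_iW_i$. As $w_i\in\cF_{i-1}$, it commutes with $E_k$ for $k<i$. Therefore
$$ [C_t,f]=\Psi(w)+\sum_{i<k}\frac{\cosh(t\gamma_i)}{\cosh(t\gamma_k)}[E_k,w_i],
   \qquad \Psi(w)=\sum_i[E_i,w_i] \; . $$
The second sum is $O(e^{-\delta|t|}\|w\|)$, where $\delta$ is the smallest gap between the $\gamma_i$. It is absent if $l=1$.

We claim that $\Psi$ is injective on $W$. Let $(x',y')$ be an edge of $\Gamma_k$ which is not in $\Gamma_{k-1}$.
Then $E_i(x',y')=0$ for $i<k$, and $w_i(x')=w_i(y')$ for $i>k$. Hence
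$$ \Psi(w)(x',y')=E_k(x',y')(w_k(y')-w_k(x')), \qquad E_k(x',y')\neq0 \; . $$
If $\Psi(w)=0$, then $w_k$ is constant along these new edges as well as along the edges of $\Gamma_{k-1}$.
So $w_k\in\cF_k\cap W_k=0$ for every $k$.

Thus $\|\Psi(w)\|$ is a norm on $W$, and $\|[C_t,f]\|=(1+O(e^{-\delta|t|}))\|\Psi(w)\|$ uniformly in $w$.
Since $w_i(x)=w_i(y)$ for $i>j$, we also have
$$ \frac{f(x)-f(y)}{\cosh(t\gamma_j)}=w_j(x)-w_j(y)+O(e^{-\delta|t|}\|w\|) \; . $$
Taking suprema gives the limit. It is positive because $\cF_{j-1}=W_j\oplus\cF_j$ separates $x$ from $y$ and $\cF_j$ does not.
After dividing by the diameter, exactly the pairs with the largest $j(x,y)$ keep a positive distance.
\end{proof}

\section{Discussion}

\paragraph{}
The {\bf inflation curve} observed in \cite{Knill2013b} can be read from (\ref{closed}). For $g(\lambda)=\lambda$,
$$ \tr(m_t^2)=\sum_\lambda\lambda^2\tanh^2(2t\lambda) \; , $$
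where the sum runs over the eigenvalues of $D$ with multiplicity. Its derivative is a superposition of rescaled copies of one bump.
The geometry enters only through the scales, which explains why the plots look alike.

\paragraph{}
In \cite{Knill2024}, the choice $e^{-g(D)}=1+\epsilon D$ with small $\epsilon>0$ is proposed as a discrete time evolution of finite propagation speed.
For the flow (\ref{lax}) this fails. Here $\tanh\gamma(\lambda)=-2\epsilon\lambda/(1+\epsilon^2\lambda^2)$, and (\ref{closed}) gives
$$ m_1=\frac{2}{\epsilon}\big(1-(1+\epsilon^2L_0)^{-1}\big) $$
on $0$-forms. On a connected graph, all entries of this resolvent are positive. One step already couples every pair of vertices.

\paragraph{}
On a compact Riemannian manifold, Theorem~\ref{solution} applies in each eigenspace of the Hodge Laplacian.
For $g(\lambda)=\lambda$ and $t\neq0$, the operator $C_t=D\sech(2tD)$ has norm at most $1/(2|t|)$.
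Every smooth $f$ with $|f|\leq|t|$ is then admissible, and any two distinct points have Connes distance at least $2|t|$.
The deformed Connes metric is therefore discrete and not Riemannian.

\paragraph{}
Some questions remain. We have not computed the integral cohomology of $\cI$ over $\R$, and we have not
classified the non-polynomial $g$ which expand every geometry. The results on distances concern the flow (\ref{lax}).
They do not transfer to the entrywise flow, because the matrix $U_t$ of \ref{entrywise} need not preserve the algebra of functions.

\section{Examples}

\paragraph{}
The {\bf octahedron} has $f=(6,12,8)$ and $b=(1,0,1)$. Over $\R$, the manifold $\cS$ has dimension $121$.
The positive eigenvalues of $D$ are $\sqrt2,2,\sqrt6$, so that all Lax flows together sweep out only a three dimensional orbit in it.

\paragraph{}
For a {\bf single edge}, $f=(2,1)$ and $P(s)=(1+s)^2+(1+s)$. The real isospectral set is the disjoint union of a Klein bottle and a circle.
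On the Klein bottle, $D/\sqrt2$ is a reflection of the plane spanned by $H_1$ and a line in $H_0$, and vanishes on the normal.
On the circle, it is a reflection of $H_0$. So torsion occurs, unlike in the tridiagonal case.
For $f=(1,1,1,1)$ and the spectrum $\{-1,-1,1,1\}$, every isospectral tridiagonal matrix is a Dirac matrix.
Here $P(s)=1+4s+s^2$, in agreement with \cite{Martinez}.

\paragraph{}
For $g(\lambda)=\lambda^3$, the proof of Theorem~\ref{expansion} gives $t=4\log5$. At that time, opposite vertices of
a long even {\bf cycle} have lost more than a sixth of their distance.

\paragraph{}
Even for $g(\lambda)=\lambda$, the expansion need not be monotone. Take $f=(2,2)$ and let $d:H_0\to H_1$ be the matrix
$\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$. The corresponding block of $c_t$ is symmetric with eigenvalues $\sech(2t)$ and $3\sech(6t)$.
They coincide exactly when $\cosh^2(2t)=3/2$. At that moment the block is a multiple of the identity, and the two points of $G_0$
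are infinitely far apart. Before and after, their distance is finite.

\paragraph{}
For the {\bf path} with three vertices, the positive eigenvalues of $D$ are $1$ and $\sqrt3$. Take $g(\lambda)=\lambda$.
The matrix $E_1$ joins both end vertices to both edges and vanishes at the middle vertex.
The two ends separate like $e^{2t}$, while the middle vertex recedes from all other points like $e^{2\sqrt3\,t}$.
The limit shape has two points.

\begin{thebibliography}{99}

\bibitem{AT} C. Abi Younes and T. Trogdon.
Banded Hermitian matrices, matrix orthogonal polynomials, and the Toda lattice. arXiv:2604.09883, 2026.

\bibitem{AP} A.B. Aleksandrov and V.V. Peller.
Operator Lipschitz functions. {\em Russian Math. Surveys}, 71:605--702, 2016.

\bibitem{AB} A. Ayzenberg and V. Buchstaber.
Manifolds of isospectral matrices and Hessenberg varieties. arXiv:1803.01132, 2018.

\bibitem{Bredon} G.E. Bredon.
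{\em Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{Connes} A. Connes.
{\em Noncommutative Geometry}. Academic Press, 1994.

\bibitem{DLT} P. Deift, L.C. Li and C. Tomei.
Toda flows with infinitely many variables. {\em J. Funct. Anal.}, 64:358--402, 1985.

\bibitem{Frankel} T. Frankel.
Critical submanifolds of the classical groups and Stiefel manifolds.
In {\em Differential and Combinatorial Topology}. Princeton University Press, 1965.

\bibitem{Fried} D. Fried.
The cohomology of an isospectral flow. {\em Proc. Amer. Math. Soc.}, 98:363--368, 1986.

\bibitem{Halmos} P.R. Halmos.
Two subspaces. {\em Trans. Amer. Math. Soc.}, 144:381--389, 1969.

\bibitem{Knill2013a} O. Knill.
An integrable evolution equation in geometry. arXiv:1306.0060, 2013.

\bibitem{Knill2013b} O. Knill.
Isospectral deformations of the Dirac operator. arXiv:1306.5597, 2013.

\bibitem{Knill2024} O. Knill.
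On symmetries of finite geometries. arXiv:2408.13973, 2024.

\bibitem{Knill2026} O. Knill.
Block Jacobi matrices, Barycentric limits and manifolds. arXiv:2601.10815, 2026.

\bibitem{LSMT} R.S. Leite, N.C. Saldanha, D. Mart\'inez Torres and C. Tomei.
Linearizing Toda and SVD flows on large phase spaces of matrices with real spectrum. arXiv:2302.07144, 2023.

\bibitem{Martinez} D. Mart\'inez Torres.
The topology of tridiagonal isospectral sets. arXiv:2609.05733, 2026.

\bibitem{MT} D. Mart\'inez Torres and C. Tomei.
Diagonalization of the Toda flow for arbitrary isospectral symmetric matrices. arXiv:2608.07263, 2026.

\bibitem{Symes} W.W. Symes.
The QR algorithm and scattering for the finite nonperiodic Toda lattice. {\em Physica D}, 4:275--280, 1982.

\bibitem{Tomei} C. Tomei.
The topology of isospectral manifolds of tridiagonal matrices. {\em Duke Math. J.}, 51:981--996, 1984.

\end{thebibliography}

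\end{document}
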